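# Fusion frame homotopy by a separating hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needham and Shonkwiler proved that the space of complex operator-valued frames with prescribed spectra is path-connected. Their proof rests on Kirwan's connectedness theorem for momentum maps. We prove the theorem in full generality using linear algebra, Lagrange interpolation and one separating hyperplane. The main observation is that, once flags are fixed and the inner product is allowed to vary, the eigenvalue conditions can be relaxed to linear matrix inequalities. We also give a short proof, without invariant theory, of their theorem on the gradient flow of the fusion frame potential.

## 1. Introduction

Fix positive integers $d,N,k_1,\dots,k_N$ and real lists $r_i=(r_{i1}\ge\dots\ge r_{ik_i}>0)$ and $\lambda=(\lambda_1\ge\dots\ge\lambda_d>0)$. Let $\mathcal{OF}$ be the set of tuples $(A_1,\dots,A_N)$, with $A_i\in\mathbb C^{k_i\times d}$, such that $A_i^*A_i$ has nonzero eigenvalues $r_i$ and $\sum_iA_i^*A_i$ has eigenvalues $\lambda$. Tight fusion frames are the case where all $r_{ij}=1$ and $\lambda$ is constant. We count the empty set as path-connected.

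**Theorem A** (Needham–Shonkwiler [NS2, Theorem 1.9]). *The space $\mathcal{OF}$ is path-connected.*

As in [NS2], this reduces quickly to a statement about Hermitian matrices. Write $\mu_1(X)\ge\dots\ge\mu_d(X)$ for the eigenvalues of a Hermitian $d\times d$ matrix $X$.

**Theorem B.** *For any real numbers $a_{i1}\ge\dots\ge a_{id}$, $1\le i\le m$, the set*
$$
Z=\Big\{(X_1,\dots,X_m)\text{ Hermitian}:\ \sum_iX_i=0,\quad \mu_j(X_i)=a_{ij}\text{ for all }i,j\Big\}
$$
*is connected.*

### Previous work

Cahill, Mixon and Strawn [CMS] proved Theorem A for unit-norm tight frames, using eigensteps. Needham and Shonkwiler [NS1] proved it whenever all $k_i=1$, using symplectic geometry.

In [NS2] they obtained the general case by deducing Theorem B from Kirwan's theorem that the zero set of a momentum map $\Phi$ on a compact connected manifold is connected [K1, K2]. That theorem contains the difficulty. Kirwan proves it by extending Morse theory to the degenerate function $\|\Phi\|^2$, constructing a smooth stratification with strata of even codimension, and comparing the Čech cohomology of each stratum with that of its critical set.

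Another proof of Kirwan's theorem uses symplectic cross-sections and cuts [LMTW]. For quiver representations, one can retract the semistable locus onto the minimum set by a gradient flow [HW]. Recent work on the topology of frame spaces [CNS, Ma] also relies on invariant theory or on Kirwan's Morse theory. I know of no earlier proof of Theorem A in full generality that avoids machinery of this kind.

### What is new

The theorems are known, and the contribution is the proof. It uses no symplectic geometry, Morse theory, invariant theory or flow, and it takes no derivatives. Irrational and repeated eigenvalues need no separate treatment.

The new step is Lemma 3. To each semistable configuration of flags it attaches a nonempty set, convex in the ordinary sense, whose points give approximate solutions. Along a path of configurations these convex sets overlap, so their union is connected. This replaces the stratification and the retraction.

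The other ingredients have a history:

- Semistability is Mumford's notion [MFK]. Klyachko applied it to sums of Hermitian matrices [Kl].
- Lemma 1 is the classical Hersch–Zwahlen argument; see [Fu].
- Lemma 2 is a case of the Zariski openness of semistability. We prove it by a dimension count, in place of elimination theory or invariant polynomials.
- It is known that semistable flags yield approximate solutions. See [Kl], and [Fr, Hi] for proofs by operator scaling and geodesic convexity. I have not found the linear formulation of Lemma 3, or its proof by separation, in the literature.

Beyond basic linear algebra and point-set topology, we use four textbook facts.

1. In a finite-dimensional real vector space, if a linear subspace misses a nonempty open convex set, then some linear functional vanishes on the subspace and is positive on the set [Ro, Theorem 11.2].
2. If $X$ is Hermitian and $v^*Xv\ge b|v|^2$ on a $j$-dimensional subspace, then $\mu_j(X)\ge b$ (Courant–Fischer).
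3. A nested intersection of compact connected subsets of $\mathbb R^n$ is connected.
4. A connected real algebraic set is path-connected [BCR, §§2.4–2.5].

Fact 4 is used only in the last line of the proof of Theorem A, as it is in [NS2].

Sections 2 and 3 contain the whole proof of Theorems A and B. Section 4 is independent of them and proves the second theorem of [NS2].

## 2. Three lemmas

Fix the numbers $a_{ij}$, and put
$$
c_{ij}=a_{ij}-a_{i,j+1}\ge0\quad(j<d),\qquad c_{id}=a_{id}.
$$
A *configuration* $F$ consists of $m$ flags $F_{i1}\subset\dots\subset F_{id}=\mathbb C^d$ with $\dim F_{ij}=j$. The *weight* of a subspace $E\subset\mathbb C^d$ is
$$
w_F(E)=\sum_{i,j}c_{ij}\dim(E\cap F_{ij}).
$$
Call $F$ *semistable* if $w_F(E)\le0$ for every $E$.

Only the coefficients $c_{id}$ can be negative. We may therefore multiply a family of inequalities by the $c_{ij}$ and add them, provided those with $j=d$ are equalities. Each lemma does this once. We write $P_E$ for the orthogonal projection onto $E$.

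### Solutions give semistable flags

**Lemma 1.** *Let $X\in Z$, and write $X_i=U_i\operatorname{diag}(a_{i1},\dots,a_{id})U_i^*$ with $U_i$ unitary. Let $F_{ij}$ be the span of the first $j$ columns of $U_i$. Then $F$ is semistable.*

*Proof.* We have $X_i=\sum_jc_{ij}P_{F_{ij}}$. Also
$$
\dim(E\cap F_{ij})\le\operatorname{tr}(P_EP_{F_{ij}}),
$$
with equality for $j=d$. Indeed, the trace is the sum of $|P_{F_{ij}}e|^2$ over an orthonormal basis of $E$, which we may choose to contain a basis of $E\cap F_{ij}$. Hence $w_F(E)\le\sum_i\operatorname{tr}(P_EX_i)=0$. ∎

### Semistability along a complex line

Let $B_1(z),\dots,B_m(z)$ be $d\times d$ matrices whose entries are polynomials of degree at most one, with each $B_i(0)$ invertible. For all but finitely many $z\in\mathbb C$, every $B_i(z)$ is invertible. For such $z$, let $F_{ij}(z)$ be the span of the first $j$ columns of $B_i(z)^{-1}$. Equivalently,
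$$
F_{ij}(z)=\ker R_{ij}(z),
$$
where $R_{ij}(z)$ consists of the last $d-j$ rows of $B_i(z)$.

**Lemma 2.** *If $F(0)$ is semistable, then $F(z)$ is semistable for all but finitely many $z$.*

*Proof.* Suppose that $z_1,\dots,z_n$ are distinct and that $w_{F(z_\ell)}(E_\ell)>0$ for some subspaces $E_1,\dots,E_n$. We bound $n$.

Let $\mathcal P$ be the space of $\mathbb C^d$-valued polynomials of degree less than $n$. By Lagrange interpolation, evaluation at $z_1,\dots,z_n$ identifies $\mathcal P$ with $(\mathbb C^d)^n$. For a subspace $V\subset\mathcal P$ and $0\le t<n$, put
$$
V[t]=\{\text{coefficient of }z^t\text{ in }p:\ p\in V,\ z^t\text{ divides }p\}\subset\mathbb C^d.
$$
Filtering $V$ by order of vanishing at $0$ shows that $\dim V=\sum_t\dim V[t]$.

Now take $V=\{p\in\mathcal P:\ p(z_\ell)\in E_\ell\text{ for all }\ell\}$. Then
$$
\sum_\ell\dim E_\ell=\sum_t\dim V[t].\tag{1}
$$
Fix $i$ and $j<d$, and let
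$$
K=\{p\in\mathcal P:\ \deg p<n-1,\quad p(z_\ell)\in E_\ell\cap F_{ij}(z_\ell)\text{ for all }\ell\}\subset V.
$$
For $p\in K$, the polynomial $R_{ij}(z)p(z)$ has degree less than $n$ and has $n$ zeros, so it vanishes identically. Thus $R_{ij}(0)$ kills the lowest coefficient of $p$, and so $K[t]\subset V[t]\cap F_{ij}(0)$. The restriction $\deg p<n-1$ imposes at most $d$ linear conditions. Therefore
$$
\sum_\ell\dim\big(E_\ell\cap F_{ij}(z_\ell)\big)\le d+\dim K\le d+\sum_t\dim\big(V[t]\cap F_{ij}(0)\big).\tag{2}
$$
Multiply (1) by $c_{id}$ and (2) by $c_{ij}$, and sum over all indices. Since $F(0)$ is semistable,
$$
\sum_{\ell=1}^n w_{F(z_\ell)}(E_\ell)\le d\sum_i\sum_{j<d}c_{ij}+\sum_tw_{F(0)}(V[t])\le d\sum_i(a_{i1}-a_{id}).
$$
All weights lie in the finite set $\{\sum c_{ij}n_{ij}:\ n_{ij}\in\{0,\dots,d\}\}$. Each term on the left is at least the smallest positive element of this set, so $n$ is bounded. ∎

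### Semistable flags give a convex set of approximate solutions

For $\varepsilon>0$, let $C_\varepsilon(F)$ be the set of tuples $(H,Y_1,\dots,Y_m)$ of Hermitian $d\times d$ matrices such that $H$ is positive definite, $\sum_iY_i=0$, and
$$
v^*Y_iv>(a_{ij}-\varepsilon)\,v^*Hv\qquad\text{for all }i,j\text{ and all }0\ne v\in F_{ij}.\tag{3}
$$
One should think of $H$ as an unknown inner product. The inequalities are linear in $(H,Y)$, so $C_\varepsilon(F)$ is convex.

**Lemma 3.** *If $F$ is semistable, then $C_\varepsilon(F)\ne\emptyset$ for every $\varepsilon>0$.*

*Proof.* Put $b_{ij}=a_{ij}-\varepsilon$. To each Hermitian tuple $(H,Y)$ with $\sum_iY_i=0$, associate the following list of Hermitian forms: $H$ on $\mathbb C^d$, and $Y_i-b_{ij}H$ restricted to $F_{ij}$ for each $i,j$. These lists form a real linear subspace of the space of all lists of Hermitian forms on these spaces.

Suppose $C_\varepsilon(F)$ is empty. Then this subspace misses the open convex cone of lists of positive definite forms. Apply Fact 1 and represent the functional by the trace pairing. We obtain positive semidefinite matrices $W_0$ and $W_{ij}$, not all zero, with $\operatorname{ran}W_{ij}\subset F_{ij}$, such that
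$$
\operatorname{tr}(W_0H)+\sum_{i,j}\operatorname{tr}\big(W_{ij}(Y_i-b_{ij}H)\big)=0
$$
for all Hermitian $(H,Y)$ with $\sum_iY_i=0$. Varying $Y$ and $H$ separately shows that
$$
W:=\sum_jW_{ij}\ \text{ does not depend on }i,\qquad W_0=\sum_{i,j}b_{ij}W_{ij}.
$$
In particular $W\ne0$, since otherwise every $W_{ij}$, and hence $W_0$, would vanish.

Let $E=\operatorname{ran}W\neq0$. Since $0\preceq W_{ij}\preceq W$, all these matrices have range in $E$. Regard them as operators on $E$, where $W$ is invertible. The operator
$$
W^{-1/2}(W_{i1}+\dots+W_{ij})W^{-1/2}
$$
lies between $0$ and $I_E$, and equals $I_E$ when $j=d$. Its rank is at most $\dim(E\cap F_{ij})$, because the middle factor has range in $E\cap F_{ij}$. Its trace $s_{ij}$ therefore satisfies
$$
s_{ij}\le\dim(E\cap F_{ij}),\qquad s_{id}=\dim E.
$$
Set $s_{i0}=0$. Summation by parts gives
$$
\begin{aligned}
0\le\operatorname{tr}(W^{-1}W_0)
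&=\sum_{i,j}(a_{ij}-\varepsilon)(s_{ij}-s_{i,j-1})\\
&=\sum_{i,j}c_{ij}s_{ij}-\varepsilon m\dim E\\
&\le w_F(E)-\varepsilon m\dim E<0.
\end{aligned}
$$
This is a contradiction. ∎

## 3. Connectedness

**Proof of Theorem B.** Let $X,X'\in Z$. Choose diagonalizing unitaries $U_i$ and $U_i'$ as in Lemma 1, and put
$$
B_i(z)=(1-z)U_i^*+z(U_i')^*.
$$
By Lemma 1, $F(0)$ and $F(1)$ are semistable. The complement of a finite subset of $\mathbb C$ is path-connected. So by Lemma 2 there is a path $\gamma:[0,1]\to\mathbb C$ from $0$ to $1$ along which $F$ is defined and semistable.

Fix $\varepsilon>0$, and write $D_s=C_\varepsilon(F(\gamma(s)))$ and $D=\bigcup_sD_s$. Each $D_s$ is convex, and nonempty by Lemma 3, so it lies in a single connected component of $D$.

The subspaces $F_{ij}(\gamma(s))$ have bases depending continuously on $s$, and positive definiteness is an open condition. Hence any given point of $D_s$ also lies in $D_{s'}$ for all $s'$ near $s$. The component containing $D_s$ is thus locally constant in $s$, and therefore constant. So $D$ is connected. It contains $(I,X)\in D_0$ and $(I,X')\in D_1$.

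Next define
$$
Z_\varepsilon=\Big\{(T_1,\dots,T_m)\text{ Hermitian}:\ \sum_iT_i=0,\quad \mu_j(T_i)\ge a_{ij}-\varepsilon\text{ for all }i,j\Big\}.
$$
The continuous map
$$
(H,Y)\longmapsto\big(H^{-1/2}Y_iH^{-1/2}\big)_{i=1}^m
$$
sends $D$ into $Z_\varepsilon$. This follows from (3) and Fact 2, applied to the subspaces $H^{1/2}F_{ij}(\gamma(s))$. Hence $X'$ lies in the component $\Gamma_\varepsilon$ of $Z_\varepsilon$ that contains $X$.

Finally, let $T\in Z_\varepsilon$. The $md$ numbers $\mu_j(T_i)-a_{ij}$ are at least $-\varepsilon$, and their sum is $\operatorname{tr}\sum_iT_i-\operatorname{tr}\sum_iX_i=0$. So they all lie in $[-\varepsilon,md\varepsilon]$. It follows that the closed sets $Z_\varepsilon$ are compact and decrease to $Z$ as $\varepsilon\downarrow0$.

The $\Gamma_\varepsilon$ are therefore nested compact connected sets. By Fact 3, their intersection is a connected subset of $Z$, and it contains both $X$ and $X'$. ∎

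**Proof of Theorem A.** We may assume that $k_i\le d$ for all $i$, since otherwise $\mathcal{OF}$ is empty. The set $\mathcal{OF}$ is bounded and is defined by prescribing characteristic polynomials, so it is a compact real algebraic set.

Take $m=N+1$. Let $(a_{ij})_j$ be $r_i$ padded with zeros for $i\le N$, and $(-\lambda_d,\dots,-\lambda_1)$ for $i=m$. Consider the continuous map
$$
\pi:\mathcal{OF}\to Z,\qquad \pi(A)=\Big(A_1^*A_1,\dots,A_N^*A_N,\ -\sum_iA_i^*A_i\Big).
$$
It is onto by the spectral theorem. If $\pi(A)=\pi(A')$, then $A_iv\mapsto A_i'v$ is a well-defined unitary map of $\mathbb C^{k_i}$. So the fibres of $\pi$ are the orbits of $\mathrm U(k_1)\times\dots\times\mathrm U(k_N)$, and they are connected.

If $\mathcal{OF}$ were a disjoint union of two nonempty closed sets, each would be a union of fibres. Their images would then split $Z$ into two disjoint nonempty compact sets, contradicting Theorem B. Thus $\mathcal{OF}$ is connected, and by Fact 4 it is path-connected. ∎

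**Remark.** The complex numbers enter only through the choice of $\gamma$ and the connectedness of $\mathrm U(k)$. The three lemmas hold verbatim over $\mathbb R$, where Theorem A can fail [NS2, §5].

## 4. The gradient flow theorem

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Consider the compact manifold of tuples $A=(A_1,\dots,A_N)$ with $A_i\in\mathbb K^{k_i\times d}$ and $A_iA_i^*=I$, with the metric induced by the Frobenius inner product. Put
$$
P_i=A_i^*A_i,\qquad \mathcal S_i=\operatorname{ran}P_i,\qquad S=\sum_iP_i,\qquad n=\sum_ik_i=\operatorname{tr}S.
$$
The tuple is a *fusion frame* if the $\mathcal S_i$ span $\mathbb K^d$. The *fusion frame potential* is $\operatorname{FFP}(A)=\operatorname{tr}S^2$. By Cauchy–Schwarz, $\operatorname{FFP}(A)\ge n^2/d$, with equality exactly when $A$ is *tight*, that is, when $S=\frac ndI$.

The tuple has *property $\mathscr S$* if
$$
\sum_i\dim(Q\cap\mathcal S_i)\le\frac nd\dim Q
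$$
for every proper subspace $Q\subset\mathbb K^d$.

**Theorem C** ([NS2, Theorem 1.14]). *The negative gradient flow of $\operatorname{FFP}$, started at a fusion frame with property $\mathscr S$, converges to a tight fusion frame, and hence to a global minimum.*

The proof in [NS2] uses Plücker embeddings and Mumford's characterization of semistable configurations of subspaces. We instead read off a subspace violating $\mathscr S$ from any non-tight limit. That such limits detect instability is a known principle [K1, HW].

The existence of the limit is taken for granted in [NS2]. It follows from Łojasiewicz's theorem [Ło]: on a compact real-analytic Riemannian manifold, every gradient trajectory of a real-analytic function converges to a critical point. We also need a classical fact about linear differential equations (see [Co]), whose proof we include.

**Lemma 4.** *Let $M(t)$, $t\ge0$, be a continuous matrix function converging to an invertible Hermitian matrix $M_\infty$ with $p$ positive eigenvalues. Then the square-integrable solutions of $\dot x=-M(t)x$ form a space of dimension $p$.*

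*Proof.* Let $q(x)=x^*M_\infty x$. Since $M_\infty^2$ is positive definite, there are $c>0$ and $t_0$ such that every solution satisfies
$$
\tfrac{d}{dt}q(x(t))=-2\operatorname{Re}\big(x^*M_\infty M(t)x\big)\le-c|x(t)|^2\qquad(t\ge t_0).
$$
If $q(x(t))\ge0$ for all $t\ge t_0$, then $c\int_{t_0}^\infty|x|^2\le q(x(t_0))$. Otherwise $q(x(t))$ eventually stays below a negative constant, so $|x(t)|$ stays away from zero. Thus $x$ is square-integrable exactly when $q(x(t))\ge0$ for all $t\ge t_0$.

The values at $t_0$ of these solutions form a subspace on which $q\ge0$, so its dimension is at most $p$. Conversely, for each integer $\ell>t_0$, take the $p$-dimensional space of solutions for which $x(\ell)$ lies in the positive spectral subspace of $M_\infty$. These satisfy $q(x(t))\ge0$ on $[t_0,\ell]$. A subsequential limit of these spaces, in the Grassmannian of the solution space, is a $p$-dimensional space of solutions with $q(x(t))\ge0$ on $[t_0,\infty)$. ∎

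**Proof of Theorem C.** The Euclidean gradient of $\operatorname{FFP}$ has blocks
$$
4A_iS=4A_iS(I-P_i)+4(A_iSA_i^*)A_i.
$$
The first summand is tangent to $\{A_iA_i^*=I\}$ and the second is normal to it. So the flow is $\dot A_i=-4A_iS(I-P_i)$.

For any real constant $\theta$, put $M=4(S-\theta I)$ and $M_i=A_iMA_i^*$. The flow can then be written as
$$
\tfrac{d}{dt}A_i^*=-MA_i^*+A_i^*M_i.\tag{4}
$$
Consequently,
$$
\dot y=-M_iy\quad\Longrightarrow\quad x=A_i^*y\ \text{ satisfies }\ \dot x=-Mx,\quad |x|=|y|,\quad x(t)\in\mathcal S_i(t).\tag{5}
$$
In particular, all the $\mathcal S_i$ are moved by the same invertible linear map, so the flow stays among fusion frames.

Suppose the limit $A(\infty)$ is not tight. Then the largest eigenvalue $\sigma$ of $S(\infty)$ exceeds $n/d$, and its eigenspace $E$ is a proper subspace. Choose $\theta$ strictly between $\sigma$ and the next distinct eigenvalue. Then $M(\infty)$ is invertible and has $\dim E$ positive eigenvalues.

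The limit is a critical point, so the right side of (4) vanishes there. Hence $\mathcal S_i(\infty)$ is invariant under $M(\infty)$, and $M_i(\infty)$ represents the restriction of $M(\infty)$ to it. So $P_i(\infty)$ commutes with $P_E$, and $M_i(\infty)$ is invertible with
$$
\dim\big(E\cap\mathcal S_i(\infty)\big)=\operatorname{tr}\big(P_EP_i(\infty)\big)
$$
positive eigenvalues.

Let $Q$ be the space of initial values $x(0)$ of square-integrable solutions of $\dot x=-Mx$. Lemma 4 for $M$ gives $\dim Q=\dim E$. Lemma 4 for $M_i$, together with (5), gives $\dim(Q\cap\mathcal S_i(0))\ge\operatorname{tr}(P_EP_i(\infty))$. Summing over $i$,
$$
\sum_i\dim\big(Q\cap\mathcal S_i(0)\big)\ge\operatorname{tr}\big(P_ES(\infty)\big)=\sigma\dim Q>\frac nd\dim Q.
$$
This contradicts property $\mathscr S$. ∎
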